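\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N_+}
\newcommand{\RNc}{\overline{\mathbb{R}}^N_+}
\newcommand{\bv}{\bar{\upsilon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pinf}{p_{\inf}}
\newcommand{\head}[1]{\vspace{0.2cm}{\bf #1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Incompressible limits of stable mixtures]{Incompressible limits of stable fluid mixtures--Rigidity, admissible data and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper characterizes the incompressible limits of thermodynamically stable fluid mixtures. Bothe, Dreyer and Druet considered smooth models that converge with their second derivatives and become incompressible in all states. They showed that the limit volume is linear in the composition and independent of temperature, and that the free energies epi--converge. We strengthen their theory in three respects:

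(i) It suffices that one isotherm of one composition becomes incompressible. No smoothness is needed, and the hypotheses are also necessary.

(ii) For incompressibility in an arbitrary window of pressures, bounded or not, we give a necessary and sufficient condition on the nonlinear volume constraint.

(iii) At compressibility $\eps$, the volume deviates from a linear law by $O(\sqrt{\eps})$, and the chemical potentials deviate from their incompressible form by $O(\sqrt{\eps}\,|\ln\eps|)$. Both rates are optimal. A single inequality, with sharp constant, describes the possible thermal expansions and excess volumes.
\end{abstract}

\maketitle

\section{Introduction}

The density of a liquid hardly responds to pressure. Models of liquid mixtures therefore often replace the thermal equation of state by a constraint on the partial mass densities $\rho=(\rho_1,\ldots,\rho_N)$. The usual choice is
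\begin{align}\label{linear}
\bv\cdot\rho=1
\end{align}
with a constant vector $\bv$ of specific volumes, see \cite{BD15,BD21}. This choice excludes thermal expansion and volume changes on mixing, although both are observed. We ask which constraints are compatible with thermodynamic stability, and how large the two effects can be when the compressibility is small.

For a pure fluid with specific volume $\upsilon$ and specific heat $c_p$, stability requires
\begin{align}\label{mueller}
(\partial_T\upsilon)^2\leq-\frac{c_p}{T}\,\partial_p\upsilon\,.
\end{align}
Thus an incompressible fluid cannot expand with temperature, a conclusion that goes back to M\"uller \cite{Mu}. In \cite{GR,BD15}, thermal expansion is retained at the order of the square root of the compressibility.

For mixtures, the reference result is due to Bothe, Dreyer and Druet \cite{BDD}.\footnote{Numbers of statements and assumptions refer to the arXiv version of April 2021.} They consider smooth, strictly stable models whose data converge together with their second derivatives in $\rho$, and whose limit has a nondegenerate and essentially smooth free energy of mixing. If the limit is incompressible for all pressures and all compositions, they obtain \eqref{linear} and the epi--convergence of the Helmholtz free energies (Proposition 10.1). If it is incompressible only between two finite pressures, they allow nonlinear constraints and derive a necessary condition on a Hessian (Proposition 10.2). Under further assumptions on the temperature derivatives, they recover M\"uller's conclusion (Lemma 10.3). The existence of stable approximations is a hypothesis there, and the case of only a lower pressure threshold is left aside. Later, Druet \cite{Dr} passed to the limit in the flow equations of isothermal ideal mixtures, whose volume is linear in the composition from the outset. We know of no later improvement of the constitutive result itself.

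We work with the Gibbs function, which is convex in the masses and concave in temperature and pressure, and we compare its supporting planes instead of its Hessians. Several ingredients are classical. The continuity of partial Legendre transforms, which we prove in the form needed here, is due in general to Az\'e, Attouch and Wets \cite{AAW}. The comparison of a Gibbs function with its convex envelope is Gibbs' tangent plane criterion, see \cite{BPL}. The role of the excess volume in pressure--induced demixing is well known in chemical thermodynamics \cite{Sn}. Our extension of data from one isobar is in the spirit of the extension of $1$-jets by convex envelopes \cite{AM,ALM}.

\subsubsection*{Main findings and structure of the paper}
\begin{itemize}
\item Let the Gibbs functions converge pointwise at a reference pressure. If one isotherm of one composition becomes incompressible, then the whole mixture does, and \eqref{linear} holds at all temperatures (Proposition \ref{global}).
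\item A nonlinear constraint arises in a prescribed window of pressures if and only if it is independent of temperature and passes the tangent plane criterion there (Proposition \ref{local}). The Hessian condition is not sufficient. The one--sided case is included, and it admits nonlinear convex volume functions.
\item For $-\partial_p\upsilon\leq\eps$ we obtain optimal rates (Propositions \ref{rate} and \ref{chem}). Moreover, the volume change $\Delta V$ and the lost work $W$ of any isobaric mixing process of unit mass satisfy
\begin{align}\label{intro}
(\Delta V)^2\leq 2\,\eps\,W\,.
\end{align}
This contains \eqref{mueller} as an infinitesimal case. It is the only restriction if the compressibility is bounded in an integrated sense, and the only one up to a factor $1.7$ in $\eps$ if it is bounded pointwise (Proposition \ref{criterion}). This factor cannot be replaced by $1$; we do not know its best value.
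\end{itemize}
All results concern constitutive functions, not solutions of the flow equations.

Section \ref{setting} introduces the models, and Section \ref{examples} contains the examples that show optimality. The results are stated in Section \ref{results} and proved in Sections \ref{dual}--\ref{finite}. A smoothing procedure is given in the appendix.

\section{The free energy of a stable mixture}\label{setting}

{\bf Variables.} The temperature $T$ varies in an open interval $J\subseteq\,]0,+\infty[$. We denote by $\RN$ the open positive orthant, by $|\rho|_1=\sum_i\rho_i$ the total mass, and by $S=\{x\in\RN:|x|_1=1\}$ the set of compositions. Functions given on $S$ are extended to $\RN$ by positive homogeneity of degree one, which preserves convexity. Pressures are counted from a reference value, so that $p^0=0$ in the notation of \cite{BDD}. This only adds a constant to the free energy.

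\begin{defin}
A \emph{stable model} is a function $G:J\times\R\times\RN\to[-\infty,+\infty[$ such that
\begin{enumerate}[{\rm (S1)}]
\item $\rho\mapsto G$ is positively homogeneous and subadditive, hence convex;
\item $(T,p)\mapsto G$ is concave;
\item $p\mapsto G$ is nondecreasing and right--continuous, and it is finite and strictly increasing near $p=0$.
\end{enumerate}
\end{defin}

Here $G$ is the Gibbs energy of the masses $\rho$. By (S1), $G(T,p,\cdot)$ is either finite or identically $-\infty$. Hence $\pinf(T):=\inf\{p:G(T,p,\rho)>-\infty\}<0$ does not depend on $\rho$. By (S2), this function is convex or identically $-\infty$, so that $\mathcal D:=\{(T,p):p>\pinf(T)\}$ is open and convex. On $\mathcal D$ we set
\begin{align*}
k(T,\rho):=G(T,0,\rho)\,,\qquad V(T,p,\rho)\in\partial_pG(T,p,\rho)\,.
\end{align*}
The volume $V$ is a supergradient, and statements about it are meant for every choice. The convergence of $V^m$ at a point includes that $V^m$ is defined there for large $m$. We say that $G$ has \emph{compressibility at most $\eps$} if $p\mapsto V(T,p,x)$ is $\eps$-Lipschitz on $\R$ for all $(T,x)\in J\times S$. Isothermal problems are covered by taking $G$ independent of $T$.

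\head{Free energy.} The Helmholtz free energy density is
\begin{align}\label{f}
f(T,\rho):=\sup_{p\in\R}\,\{G(T,p,\rho)-p\}\qquad\text{for }\rho\in\RN\,.
\end{align}
It is convex and lower semicontinuous in $\rho$, and $f\geq k$. Moreover, $f=k$ wherever $1\in\partial_pG(T,0,\rho)$, which happens on every ray. We extend $f(T,\cdot)$ to $\R^N$ by the value $+\infty$ and take the lower semicontinuous hull. For $v>0$ we have $v\,f(T,\rho/v)=\sup_p\{G(T,p,\rho)-p\,v\}$. Biconjugation in $p$ and (S3) therefore give
\begin{align}\label{G}
G(T,p,\rho)=\inf_{v>0}\,v\,\big(f(T,\rho/v)+p\big)\,.
\end{align}
The models of \cite{BDD} are stable models with $G=k+\int_0^pV\,dp'$. Indeed, \eqref{f} is their representation formula, and by \eqref{G} the concavity of $f$ in $T$ implies (S2).

\head{Regular models.} We call a stable model \emph{regular} if the following holds.
\begin{enumerate}[(R1)]
\item $\pinf$ is a finite constant, $G$ is smooth on $\mathcal D\times\RN$ with negative definite Hessian in $(T,p)$, and $V$ extends continuously to $\rho\in\RNc$.
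\item For each $T$, uniformly on $S$, $(G,V)\to(+\infty,0)$ as $p\to+\infty$, and $(G,V)\to(-\infty,+\infty)$ as $p\to\pinf$.
\item $D^2_{\rho,\rho}G$ has $N-1$ positive eigenvalues, and $|\nabla_\rho G(T,p,x)|\to+\infty$ as $\min_ix_i\to0$ in $S$, locally uniformly in $p$.
\end{enumerate}
Regular models satisfy the assumptions of \cite[Propositions 9.5 and 9.6]{BDD}, so that $f(T,\cdot)$ is a co--finite function of Legendre type.

\head{Convergence.} For stable models, $G^m\to G$ means that $G^m(T,p,\rho)\to G(T,p,\rho)$ in $[-\infty,+\infty[$ whenever $p\neq\pinf(T)$. Functions $\varphi^m$ \emph{epi--converge} to $\varphi$ if, for each $r$, we have $\liminf\varphi^m(r^m)\geq\varphi(r)$ for all sequences $r^m\to r$, and $\limsup\varphi^m(r^m)\leq\varphi(r)$ for at least one of them.

\head{Mixing processes.} \emph{Isobaric data} are a pair of real functions $(k,V_0)$ on $J\times\RN$, positively homogeneous in $\rho$, such that $k$ is concave in $T$ and convex in $\rho$, and $V_0>0$. No regularity of $V_0$ is assumed. A model has these data if $G=k$ and $V=V_0$ at $p=0$.

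A \emph{mixing process} with final state $(T,\rho)$ is a finite family $(T_j,\rho^j,s_j)$ with $T_j\in J$, $\rho^j\in\RN$, $\sum_j\rho^j=\rho$ and $-s_j\in\partial_Tk(T_j,\rho^j)$. It describes portions of fluid with entropies $s_j$ that are brought together in a heat bath of temperature $T$. Its volume change and its lost work are
\begin{align*}
\Delta V:=V_0(T,\rho)-\sum_jV_0(T_j,\rho^j)\,,\qquad
W:=\sum_j\big[k(T_j,\rho^j)-s_j\,(T-T_j)\big]-k(T,\rho)\,.
\end{align*}
We have $W\geq\sum_jk(T,\rho^j)-k(T,\rho)\geq0$, and the first inequality is an equality if all $T_j=T$. Taking the supremum over all processes with final state $(T,\rho)$, we define
\begin{align}\label{E}
E(T,p,\rho):=\sup\,\{p\,\Delta V-W\}\in[0,+\infty]\,.
\end{align}
If $V_0$ does not depend on $T$, then $E$ is the excess of $k+p\,V_0$ over its convex envelope in $\rho$.

\section{Four examples}\label{examples}

In this section $N=2$, $J=\,]0,1[$, and all functions are written on $S$.

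\subsection{The size of the deviation from linearity}\label{ex1}
Let $w(x)=4x_1x_2$. Let $\beta(s)=s^2/2$ for $|s|\leq1$ and $\beta(s)=|s|-1/2$ otherwise. For $0<\eps<1$,
\begin{align*}
G=p-\beta(\sqrt\eps\,p-T)\,w(x)
\end{align*}
is stable with compressibility at most $\eps$. Its data are $k=-T^2w/2$, which does not depend on $\eps$, and $V_0=1+\sqrt\eps\,T\,w$. The uniform distance of $V_0(T,\cdot)$ from the linear functions is $\sqrt\eps\,T/2$. If equal masses of the two almost pure components are mixed at temperature $T$, then $\Delta V\to\sqrt\eps\,T$ and $W\to T^2/2$. Thus the constant $2$ in \eqref{intro} cannot be lowered.

For $P>0$, the stable model $G=p-(1-p/P)_+\,w(x)$ has $k=-w$ and is exactly incompressible for $p<P$. There its volume $1+w/P$ has distance $1/(2P)$ from the linear functions.

\subsection{A contracting mixture}\label{ex2}
Let $k=T\,(x_1\ln x_1+x_2\ln x_2)$ and $V_0=1-x_1x_2$, and put
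\begin{align*}
a^*(T,x):=-T\,\frac{\ln x_1-\ln x_2}{x_1-x_2}\,,\qquad a^{**}(T,x):=-\frac{T}{2x_1x_2}\,.
\end{align*}
Both equal $-2T$ for $x_1=x_2$. Otherwise $a^{**}<a^*$, and both decrease as $|x_1-x_2|$ grows. As a function of $x_1$, $k+pV_0$ is symmetric about $1/2$ and has the derivative $(x_1-x_2)(p-a^*)$. Its second derivative is nonnegative exactly for $p\geq a^{**}$. It is convex for $p\geq-2T$, and otherwise it is a double well with minima where $a^*=p$. Hence it agrees with its convex envelope exactly for $p\geq a^*$.

\subsection{A logarithm in the chemical potentials}\label{ex3}
Put $y=x_1-1/2$ and $q=\sqrt\eps\,p$. The classical function $u=q\,y\,\ln(q^2+y^2)$ is of class $C^1$ and satisfies $|u_{yy}|,|u_{qq}|\leq3$, while $u_{qy}$ is unbounded. Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. For a small fixed $c>0$, the function
\begin{align*}
H(q,y)=y^2-\tfrac12\big(\sqrt{1+q^2}-1\big)+c\,\chi(q)\,u(q,y)
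\end{align*}
has $H_{yy}\geq0$, $-1\leq H_{qq}\leq0$ and bounded $H_q$ on $|y|\leq1/2$. For small $\eps$, the model $G=p+H$ is therefore stable, with compressibility at most $\eps$ and $k=y^2$. The chemical potentials $\mu=\nabla_\rho G$ satisfy $\mu_1-\mu_2=H_y$. At $p=1$, the difference $H_y-k_y$ equals $c\,\sqrt\eps\,\ln\eps$ for $y=0$, and it is $O(\sqrt\eps)$ for $y=1/4$. So no vector $\bv$ makes $\mu-\nabla_\rho k-p\,\bv$ of order $o(\sqrt\eps\,|\ln\eps|)$ at both compositions.

\subsection{Integrated and pointwise compressibility}\label{ex4}
Let $k$ and $V_0$ be independent of $T$ and piecewise affine in $x_1$, with nodes $0,\frac13,\frac23,1$. Their values at the nodes are $0,-\frac92,-8,0$ and $1,4,5,1$, respectively. Then $k$ is convex, and $E$ is piecewise affine with the same nodes. It vanishes at the end points, and comparison with the chords gives
\begin{align*}
E(p,\tfrac13)=\max\{0,\,p-\tfrac12,\,3p-\tfrac92\}\,,\qquad E(p,\tfrac23)=\max\{0,\,4p-8,\,\tfrac52p-\tfrac{23}4\}\,.
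\end{align*}
Thus $E\leq p^2/2$, which means that \eqref{intro} holds with $\eps=1$.

Nevertheless, no stable model with these data has compressibility at most $1$. Otherwise fix $T$ and write $G=k+pV_0-d$, where $d=\partial_pd=0$ at $p=0$ and $0\leq\partial_p^2d\leq1$. Convexity of $G(4,\cdot)$ between the end points gives $d(4,\frac23)\geq8$. This forces $d(p,\frac23)=p^2/2$ for $0\leq p\leq4$. Convexity of $G(1,\cdot)$ between $0$ and $\frac23$ then gives $d(1,\frac13)\geq\frac12+\frac12\,d(1,\frac23)=\frac34$, which contradicts $d(1,\frac13)\leq\frac12$.

\section{The convergence result}\label{results}

We first treat incompressibility at all pressures. It is assumed for a single temperature and a single composition.

\begin{prop}\label{global}
Let $\{G^m\}$ be stable models such that
\begin{enumerate}[{\rm (a)}]
\item $k^m$ converges pointwise on $J\times\RN$ to a finite function $k$;
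\item there are $T^0\in J$, $x^0\in S$ and $v^0>0$ with $V^m(T^0,p,x^0)\to v^0$ for every $p\in\R$.
\end{enumerate}
Then there is a bounded sequence $\{\bv^m\}\subset\R^N$, with accumulation points in $\RNc\setminus\{0\}$, such that
\begin{align}\label{Vconv}
V^m(T,p,\rho)-\bv^m\cdot\rho\to0\quad\text{uniformly on compact subsets of }J\times\R\times\RN\,.
\end{align}
Along every subsequence with $\bv^m\to\bv$, and whenever $T^m\to T\in J$, the functions $f^m(T^m,\cdot)$ epi--converge on $\R^N$ to the lower semicontinuous hull of
\begin{align}\label{finfty}
f^\infty(T,\rho):=\begin{cases}k(T,\rho)&\text{if }\rho\in\RN\text{ and }\bv\cdot\rho=1\,,\\+\infty&\text{otherwise.}\end{cases}
\end{align}
For $\rho\in\RN$ with $\bv\cdot\rho=1$ we have $\partial_\rho f^\infty(T,\rho)=\partial_\rho k(T,\rho)+\R\,\bv$.

Conversely, let $(k,\bv\cdot\rho)$ be isobaric data and let $\{G^m\}$ be stable models. If $f^m(T,\cdot)$ epi--converges to the hull of \eqref{finfty} for every $T$, then {\rm (a)} holds, and {\rm (b)} holds for every $(T^0,x^0)\in J\times S$.
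\end{prop}

By \eqref{Vconv}, the whole sequence $\{\bv^m\}$ converges as soon as $V^m(T^0,0,\cdot)$ converges at $N$ linearly independent points. In \cite{BDD}, incompressibility is written as $\partial_pV^m\to0$ and is used through the independence of the limit volume from $p$. We take the latter property as the definition. It follows from the former if the convergence is locally bounded.

Next, the limit is incompressible only in a window
\begin{align*}
\mathcal W:=\{(T,p,\rho):a(T,x)<p<b(T,x)\text{ for }x=\rho/|\rho|_1\}\,.
\end{align*}
The thresholds are arbitrary functions with $-\infty\leq a<0<b\leq+\infty$.

\begin{prop}\label{local}
For isobaric data $(k,V_0)$, the following statements are equivalent:
\begin{enumerate}[{\rm (1)}]
\item There are stable models with $k^m\to k$ pointwise and $V^m(T,p,\rho)\to V_0(T,\rho)$ for all $(T,p,\rho)\in\mathcal W$.
\item There is such a sequence which consists of regular models and converges to a stable model.
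\item $V_0$ does not depend on $T$, and for every $(T,p,\rho)\in\mathcal W$ the function $k(T,\cdot)+p\,V_0$ agrees at $\rho$ with its convex envelope on $\RN$.
\end{enumerate}
Let $\{G^m\}$ be as in {\rm (1)} and let $G^m\to G$ for a stable model $G$. Then $f^m(T^m,\cdot)$ epi--converges to the free energy $f(T,\cdot)$ of $G$ whenever $T^m\to T\in J$. On $\RN$,
\begin{align}\label{penalty}
f\geq k+\sup_{a<p<b}p\,(V_0-1)\,,\qquad\text{and}\qquad f=k\ \text{ if and only if }\ V_0=1\,.
\end{align}
If $V_0(\rho)=1$ and $k(T,\cdot)$ is differentiable at $\rho$, then $V_0$ is differentiable at $\rho$ and
\begin{align}\label{mulocal}
\partial_\rho f(T,\rho)=\{\nabla_\rho k(T,\rho)+p\,\nabla V_0(\rho):p\in I\}\,,
\end{align}
where $I\supseteq\,]a,b[$ is the closed interval on which $G(T,p,\rho)=k(T,\rho)+p$.
\end{prop}

\begin{rem}\rm
For constant thresholds, the envelope condition says that $k+aV_0$ and $k+bV_0$ are convex in $\rho$. For $b=+\infty$ the second requirement becomes the convexity of $V_0$, and for $a=-\infty$ the first becomes its concavity. So linearity is forced only by unbounded pressures of both signs. If $a$ is finite and $b=+\infty$, every convex $V_0$ with $k+aV_0$ convex occurs, and $f=+\infty$ on $\{V_0>1\}$. For variable thresholds, the condition $D^2_{\rho,\rho}(k+pV_0)\geq0$ of \cite[Section 12.2]{BDD} is not sufficient. In Section \ref{ex2} it would allow $a=a^{**}$, whereas the largest window is $]a^*,+\infty[$.
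\end{rem}

\begin{rem}\rm
Assumption (m) of \cite[Proposition 10.2]{BDD} bounds $\nabla_\rho V^\infty$, and hence by homogeneity $V^\infty$ on $S$. As printed, it conflicts with assumption (l), which makes $V^\infty$ non--integrable at a finite $\pinf$. We use neither assumption. In both of our propositions, the convergence of the free energies is uniform on compact subsets of the interior of the domain of the limit, and the graphs of their subdifferentials converge in the sense of Painlev\'e--Kuratowski. These are general consequences of epi--convergence \cite[Theorems 7.17 and 12.35]{RW}.
\end{rem}

We turn to quantitative statements. The compression along one isotherm, for $0<P<-\pinf(T^0)$, is measured by
\begin{align*}
\omega(P):=\frac{2\,G(T^0,0,x^0)-G(T^0,P,x^0)-G(T^0,-P,x^0)}{2P}\,.
\end{align*}
By concavity, $0\leq2\,\omega(P)\leq V(T^0,-P,x^0)-V(T^0,P,x^0)$.

\begin{prop}\label{rate}
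Let $G$ be stable with $|k|\leq K$ on $J\times S$. Let $(T^0,x^0)\in J\times S$, $0<P<-\pinf(T^0)$ and $0<\theta<1$, and put
\begin{align*}
\lambda:=\tfrac12\min_ix^0_i\,,\qquad\delta:=\frac{\omega(P)}{\lambda}+\Big(\frac1\lambda+\frac1\theta\Big)\,\frac{2K}{P}\,.
\end{align*}
There is $\bv\in\R^N$ such that, for all $T\in\theta\,T^0+(1-\theta)\,J$ and all $\rho\in\RN$,
\begin{alignat}{2}
|G(T,p,\rho)-k(T,\rho)-p\,\bv\cdot\rho|&\leq\delta\,|p|\,|\rho|_1&\quad&\text{for }|p|\leq\theta P\,,\label{rateG}\\
|V(T,p,\rho)-\bv\cdot\rho|&\leq3\,\delta\,|\rho|_1&&\text{for }|p|\leq\theta P/2\,,\label{rateV}\\
f(T,\rho)-k(T,\rho)&\geq\theta P\,\big(|\bv\cdot\rho-1|-\delta\,|\rho|_1\big)_+\,.\label{ratef}
\end{alignat}
If $V(T^0,\cdot,x^0)$ is $\eps$-Lipschitz on $[-P,P]$ for $P=\sqrt{K/\eps}$, then $\delta\leq(\frac{5}{2\lambda}+\frac2\theta)\,\sqrt{K\eps}$.
\end{prop}

The estimates hold uniformly up to vanishing constituents. Together with $f=k$ on $\{V(T,0,\cdot)=1\}$, they quantify both halves of the epi--convergence. By Section \ref{ex1}, neither the order $\sqrt\eps$ nor the order $1/P$ can be improved. The next result identifies the deviations that occur.

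\begin{prop}\label{criterion}
For isobaric data $(k,V_0)$ and $\eps>0$, consider the statements:
\begin{enumerate}[{\rm (1)}]
\item There is a stable model with these data and compressibility at most $\eps$.
\item There is a stable model with these data and $G\geq k+p\,V_0-\frac\eps2\,p^2\,|\rho|_1$.
\item Every mixing process satisfies $(\Delta V)^2\leq2\,\eps\,|\rho|_1\,W$.
\end{enumerate}
Then {\rm (1)} implies {\rm (2)}, and {\rm (2)} is equivalent to {\rm (3)}. Moreover, {\rm (3)} implies {\rm (1)} with $1.7\,\eps$ in place of $\eps$, but in general not with $\eps$ itself.
\end{prop}

For smooth data, a process with a single portion and $T_1\to T$ turns (3) into \eqref{mueller}, with $\eps$ in place of $-\partial_p\upsilon$. An isothermal process bounds the square of the excess volume by $2\eps$ times the modulus of the Gibbs energy of mixing. For $V_0=\bv\cdot\rho+\sqrt\eps\,V_1(T,\rho)$, condition (3) no longer contains $\eps$. It then characterizes the first--order corrections $V_1$ to \eqref{linear} in the scaling of \cite[Section 4]{BDD}.

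Finally, the chemical potentials converge more slowly than the volume.

\begin{prop}\label{chem}
Let $U$ be open and convex with compact closure in $\RN$, and let $U'\subset U$ be compact. Let $G$ be stable with data $(k,V_0)$, and fix $T$. Assume that $\nabla_\rho k(T,\cdot)$ exists and is $L$-Lipschitz on $U$, and that $G\geq k+p\,V_0-\frac\eps2\,p^2\,|\rho|_1$ for $\rho\in U$ and $|p|\leq\eps^{-1/2}$. Then there is $\bv\in\R^N$ such that
\begin{align*}
|\mu-\nabla_\rho k(T,\rho)-p\,\bv|\leq C\,\sqrt\eps\,|p|\,\ln\frac{2}{\sqrt\eps\,|p|}
\end{align*}
for all $\rho\in U'$, $0<|p|\leq\eps^{-1/2}$ and $\mu\in\partial_\rho G(T,p,\rho)$. The constant $C$ depends only on $U$, $U'$ and $L$.
\end{prop}

Section \ref{ex3} shows that the logarithm cannot be removed.

\section{Passage between the two potentials}\label{dual}

We use three facts from convex analysis.
\begin{enumerate}[(F1)]
\item Finite concave--convex functions on a product of open convex sets are continuous, and their pointwise convergence to a finite limit is locally uniform \cite[Theorems 35.1 and 35.4]{Ro}.
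\item If convex functions converge on a dense set to a lower semicontinuous convex function whose domain has interior points, then they epi--converge to it \cite[Theorem 7.17]{RW}.
\item Proper, lower semicontinuous convex functions epi--converge if and only if their conjugates do (Wijsman's theorem, \cite[Theorem 11.34]{RW}).
\end{enumerate}
A concave function is finite on a polytope if it is finite at the vertices. Hence, by (F1), $G^m\to G$ implies locally uniform convergence on $\mathcal D\times\RN$. Difference quotients then show that $V^m\to\partial_pG$ wherever this derivative exists. By (S1), $\mu\in\partial_\rho G(T,p,\rho)$ means that $\mu\cdot r\leq G(T,p,r)$ for all $r\in\RN$, with equality at $r=\rho$.

\begin{lemma}\label{subdiff}
Let $G$ be stable, and let $f^*$ be the conjugate of $f$ in $\rho$.
\begin{enumerate}[{\rm (i)}]
\item $f^*(T,\mu)\leq p$ if and only if $\mu\cdot r\leq G(T,p,r)$ for all $r\in\RN$.
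\item For $\rho\in\RN$, we have $\mu\in\partial_\rho f(T,\rho)$ if and only if $\mu\in\partial_\rho G(T,p,\rho)$ for some $p$ at which the supremum \eqref{f} is attained. In that case $p=\mu\cdot\rho-f(T,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $T$. The inequality $f^*(\mu)\leq p$ means that $f(r)\geq\mu\cdot r-p$ on $\RN$, so (i) follows from \eqref{f} and \eqref{G}. Let $\mu\in\partial f(\rho)$ and $p:=\mu\cdot\rho-f(\rho)=f^*(\mu)$. By (i),
\begin{align*}
f(\rho)=\mu\cdot\rho-p\leq G(p,\rho)-p\leq f(\rho)\,.
\end{align*}
Thus $p$ is a maximizer and $\mu\in\partial_\rho G(p,\rho)$. Conversely, these two properties give $f(r)\geq G(p,r)-p\geq\mu\cdot r-p$, with equality at $r=\rho$.
\end{proof}

\begin{lemma}\label{conv}
For stable models $G^m$ and $G$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $G^m\to G$;
\item $f^m(T^m,\cdot)$ epi--converges to $f(T,\cdot)$ on $\R^N$ whenever $T^m\to T\in J$;
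\item $f^m(T,\cdot)$ epi--converges to $f(T,\cdot)$ on $\R^N$ for every $T\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and let $T^m\to T$. We first show that
\begin{align}\label{moving}
G^m(T^m,p,\rho)\to G(T,p,\rho)\qquad\text{for }p\neq\pinf(T)\,.
\end{align}
Above the threshold this follows from the locally uniform convergence. For $p<\pinf(T)$, choose $\theta\in\,]0,1[$ with $(1-\theta)\,p<\pinf(T)$, and define $\tilde T^m\to T$ by $T=(1-\theta)\,T^m+\theta\,\tilde T^m$. Then (S2) gives
\begin{align*}
(1-\theta)\,G^m(T^m,p,\rho)\leq G^m(T,(1-\theta)\,p,\rho)-\theta\,k^m(\tilde T^m,\rho)\to-\infty\,.
\end{align*}

We now omit the temperatures. Let $\rho^m\to\rho\in\RN$. For $p>\pinf$ we have $f^m(\rho^m)\geq G^m(p,\rho^m)-p\to G(p,\rho)-p$. By (S3), the supremum of the limit over these $p$ is $f(\rho)$. Hence $\liminf f^m(\rho^m)\geq f(\rho)$.

By \eqref{moving} and (F2), the functions $-G^m(\cdot,\rho)$ epi--converge on $\R$ to $-G(\cdot,\rho)$. Their conjugates take the value $v\,f^m(\rho/v)$ at $-v<0$. So (F3) provides $v^m\to1$ with $v^m\,f^m(\rho/v^m)\to f(\rho)$, and $\rho/v^m$ is a recovery sequence.

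Let $\rho\in\partial\RN$. A recovery sequence is obtained by a diagonal argument, because $f(\rho)$ is defined by the lower semicontinuous hull. For the lower bound, let $\rho^m\to\rho$ in $\RNc$. Take $r\in\RN$ with $f(r)<+\infty$ and a recovery sequence $r^m\to r$. The lower bound at the interior point $(1-t)\,\rho+t\,r$ and the convexity of $f^m$ give
\begin{align*}
f((1-t)\,\rho+t\,r)\leq(1-t)\,\liminf f^m(\rho^m)+t\,f(r)\qquad\text{for }0<t<1\,.
\end{align*}
Letting $t\to0$ proves (2). Clearly (2) implies (3).

Assume (3), fix $(T,p,\rho)$, and let $c>G(p,\rho)$. Choose a small simplex in $\RN$ that has $\rho$ in its interior and satisfies $G(p,r)<c$ at each vertex $r$. By \eqref{G}, there is $v>0$ with $v\,(f(r/v)+p)<c$. A recovery sequence at $r/v$, together with \eqref{G} for $G^m$, yields $r^m\to r$ with $G^m(p,r^m)<c$ for large $m$. Eventually $\rho$ lies in the convex hull of the perturbed vertices. Thus $\limsup G^m(p,\rho)\leq G(p,\rho)$.

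Now let $\pinf<p'<p$ and $\mu\in\partial_\rho G(p',\rho)$. By Lemma \ref{subdiff}, $f^*(\mu)\leq p'$. By (F3), there are $\mu^m\to\mu$ with $(f^m)^*(\mu^m)\leq p$ for large $m$. Hence $G^m(p,\rho)\geq\mu^m\cdot\rho\to G(p',\rho)$. Letting $p'\to p$ proves (1).
\end{proof}

\section{Incompressible limits}

\subsection{Proof of Proposition \ref{global}}

Two supporting planes, taken at the pressures $\pm P$ on one isotherm, control the model in all states.

\begin{lemma}\label{key}
Let $G$ be stable, $(T^0,x^0)\in J\times S$, $0<P<-\pinf(T^0)$ and $\lambda=\frac12\min_ix_i^0$. There is $\bv\in\R^N$ with the following property. For $x\in S$, $T'\in J$, $0<\theta<1$ and $T=\theta\,T^0+(1-\theta)\,T'$, put $\delta:=\omega(P)/\lambda+(\Lambda_1+\Lambda_2)/P$, where
\begin{align*}
\Lambda_1&:=\lambda^{-1}\,\big[\lambda\,k(T^0,x)+k(T^0,x^0-\lambda x)-k(T^0,x^0)\big]\,,\\
\Lambda_2&:=\theta^{-1}\,\big[k(T,x)-\theta\,k(T^0,x)-(1-\theta)\,k(T',x)\big]\,.
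\end{align*}
Then \eqref{rateG} and \eqref{rateV} hold at $\rho=x$ with this $\delta$.
\end{lemma}

\begin{proof}
Choose $\mu_\pm\in\partial_\rho G(T^0,\pm P,x^0)$ and write $\mu_\pm=\bar\mu\pm P\,\bv$. By (S2) and the definition of $\omega$,
\begin{gather*}
\bar\mu\cdot r\leq\tfrac12\,\big(G(T^0,P,r)+G(T^0,-P,r)\big)\leq k(T^0,r)\quad\text{for all }r\in\RN\,,\\
\bar\mu\cdot x^0=k(T^0,x^0)-P\,\omega(P)\,.
\end{gather*}
We use the inequality with $r=x^0-\lambda x\in\RN$ and subtract it from the identity. This gives
\begin{align}\label{harnack}
k(T^0,x)-\bar\mu\cdot x\leq P\,\omega(P)/\lambda+\Lambda_1\,.
\end{align}
The point $(T,\pm\theta P)$ is a convex combination of $(T^0,\pm P)$ and $(T',0)$. Therefore
\begin{align*}
G(T,\pm\theta P,x)\geq\theta\,\mu_\pm\cdot x+(1-\theta)\,k(T',x)\,.
\end{align*}
Consider the concave function $u(p):=G(T,p,x)-k(T,x)-p\,\bv\cdot x$. It satisfies $u(0)=0$ and, by \eqref{harnack},
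\begin{align*}
u(\pm\theta P)\geq-\theta\,\big(k(T^0,x)-\bar\mu\cdot x\big)-\theta\,\Lambda_2\geq-\theta P\,\delta\,.
\end{align*}
For $|p|\leq\theta P$, concavity gives first $u(p)\geq-\delta\,|p|$ and then $u(p)\leq-u(-p)\leq\delta\,|p|$. This is \eqref{rateG}. For $0<p\leq\theta P/2$, every supergradient of $u$ at $p$ lies between $(u(2p)-u(p))/p\geq-3\delta$ and $u(p)/p\leq\delta$. Negative $p$ are treated in the same way, and at $p=0$ the bound is $\delta$. This proves \eqref{rateV}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
By (b), $\omega^m(P)\to0$ for every fixed $P$. Hence there are $P_m\to+\infty$ with $P_m<-\pinf^m(T^0)$ and $\omega^m(P_m)\to0$. Let $\bv^m$ be the corresponding vectors of Lemma \ref{key}.

Let $J'\subset J$ and $S'\subset S$ be compact. For small $\theta$, the temperatures $T'$ that correspond to $T\in J'$ stay in a compact subset of $J$. The points $x^0-\lambda x$ stay in a compact subset of $\RN$. By (a) and (F1), $\Lambda_1^m+\Lambda_2^m$ is bounded on $J'\times S'$ uniformly in $m$. So $\delta^m\to0$ uniformly there, which proves \eqref{Vconv} and
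\begin{align}\label{Gconv}
G^m(T,p,\rho)-k(T,\rho)-p\,\bv^m\cdot\rho\to0\,.
\end{align}
Since $V^m\geq0$, we have $\bv^m\cdot\rho\geq-o(1)$ locally uniformly in $\RN$, while $\bv^m\cdot x^0\to v^0$. Linear functions that are uniformly bounded below on a ball and bounded at its center form a bounded set. Thus $\{\bv^m\}$ is bounded, and its accumulation points lie in $\RNc\setminus\{0\}$.

If $\bv^m\to\bv$, then \eqref{Gconv} says that $G^m\to k+p\,\bv\cdot\rho$. This is a stable model with the free energy \eqref{finfty}. Lemma \ref{conv} gives the epi--convergence, and Lemma \ref{subdiff} gives the subdifferential.

Conversely, epi--convergence for every $T$ implies $G^m\to k+p\,\bv\cdot\rho$ by Lemma \ref{conv}. Hence $k^m\to k$ and $V^m\to\bv\cdot\rho$ everywhere.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

We construct the largest stable model with prescribed isobaric data.

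\begin{lemma}\label{extension}
Let $(k,V_0)$ be isobaric data. Let $\Phi:J\times\R\times\RN\to[0,+\infty]$ vanish at $p=0$ and satisfy $\Phi(T,p,\rho)=o(|p|)$ as $p\to0$, for each $(T,\rho)$. There is a stable model with these data and $G\geq k+p\,V_0-\Phi$ if and only if $E\leq\Phi$. In that case, $G^*:=k+p\,V_0-E$ is the largest such model.
\end{lemma}

\begin{proof}
By \eqref{E},
\begin{align}\label{Gstar}
G^*(T,p,\rho)=\inf\,\sum_j\big[k(T_j,\rho^j)-s_j\,(T-T_j)+p\,V_0(T_j,\rho^j)\big]\,,
\end{align}
and the set of admissible families $(T_j,\rho^j,s_j)$ depends only on $\rho$.

Let $G$ be a stable model with the data $(k,V_0)$. By the Hahn--Banach theorem, $-s_j$ is the first component of a supergradient of $G(\cdot,\cdot,\rho^j)$ at $(T_j,0)$. The second component can only be $V_0(T_j,\rho^j)$. So the $j^{\rm th}$ term in \eqref{Gstar} is at least $G(T,p,\rho^j)$, and (S1) yields $G\leq G^*$. This proves the necessity of $E\leq\Phi$ and the maximality.

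Now let $E\leq\Phi$. Scaling and concatenating families shows that $G^*$ satisfies (S1). As an infimum of affine functions of $(T,p)$ that increase in $p$, it is concave, and it is nondecreasing and right--continuous in $p$. Finally, $k+p\,V_0-\Phi\leq G^*\leq k+p\,V_0$. Hence $G^*$ is finite near $p=0$, and at $p=0$ it has the value $k$ and the derivative $V_0>0$. Thus (S3) holds as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Assume (1). Since $V^m$ is monotone in $p$, we have $G^m\to k+p\,V_0$ on $\mathcal W$. Fix $(T,p,\rho)\in\mathcal W$. For every decomposition $\rho=\sum_j\rho^j$,
\begin{align*}
G^m(T,p,\rho)\leq\sum_jG^m(T,p,\rho^j)\leq\sum_j\big[k^m(T,\rho^j)+p\,V^m(T,0,\rho^j)\big]\,.
\end{align*}
In the limit this is the envelope condition in (3).

Next we omit $\rho$ and let $T_1\in J$. Choose supergradients $(-s^m,v^m)$ of $G^m$ at $(T_1,0)$. Then $v^m\to V_0(T_1)$, and a subsequence of $-s^m$ converges to some $-s\in\partial_Tk(T_1)$. Passing to the limit in the supergradient inequality at $(T,p)$, we obtain
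\begin{align*}
p\,\big(V_0(T)-V_0(T_1)\big)\leq k(T_1)-s\,(T-T_1)-k(T)\qquad\text{for }a(T)<p<b(T)\,.
\end{align*}
Here $p$ may have either sign, and its range does not depend on $T_1$. As $T_1\to T$, the right--hand side is $O(|T_1-T|)$. It is $o(|T_1-T|)$ if $k$ is differentiable at $T$. So $V_0$ is continuous in $T$ and has derivative zero outside a countable set. It is therefore constant in $T$, and (3) holds.

Assume (3). Then $E=0$ on $\mathcal W$. We apply Lemma \ref{extension} with $\Phi=0$ on $\mathcal W$ and $\Phi=+\infty$ elsewhere, and obtain a stable model $G^*$ that equals $k+p\,V_0$ on $\mathcal W$. By Lemma \ref{density}, there are regular models $G^m\to G^*$. Since $\partial_pG^*=V_0$ on $\mathcal W$, we have $V^m\to V_0$ there. This is (2), and (2) implies (1).

Now let $\{G^m\}$ be as in (1) with $G^m\to G$. Lemma \ref{conv} gives the epi--convergence. We have $G=k+p\,V_0$ on $\mathcal W$ and, by concavity, $G\leq k+p\,V_0$ everywhere. This implies \eqref{penalty}. If $V_0(\rho)=1$, the maximizers in \eqref{f} are exactly the points of $I$. For $p\in I$, the set $\partial_\rho G(T,p,\rho)$ is not empty, and each of its elements is a linear minorant of $k+p\,V_0$ that touches it at $\rho$. With such minorants $\mu_\pm$ for $p=\pm\tau$, where $\tau>0$ is small, we get
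\begin{align*}
\mu_+\cdot r-k(T,r)\leq\tau\,V_0(r)\leq k(T,r)-\mu_-\cdot r\qquad\text{for }r\in\RN\,,
\end{align*}
with equalities at $r=\rho$. If $k(T,\cdot)$ is differentiable at $\rho$, then so is $V_0$. Consequently $\partial_\rho G(T,p,\rho)=\{\nabla_\rho k+p\,\nabla V_0\}$ for $p\in I$, and \eqref{mulocal} follows from Lemma \ref{subdiff}.
\end{proof}

\section{Small but finite compressibility}\label{finite}

\subsection{Proof of Proposition \ref{rate}}
In Lemma \ref{key} we have $|x^0-\lambda x|_1=1-\lambda$. Hence $\Lambda_1\leq2K/\lambda$ and $\Lambda_2\leq2K/\theta$, and \eqref{rateG}, \eqref{rateV} follow by homogeneity. Choosing $p=0$ and $p=\pm\theta P$ in \eqref{f} gives \eqref{ratef}. If $V(T^0,\cdot,x^0)$ is $\eps$-Lipschitz on $[-P,P]$, integration gives $\omega(P)\leq\eps P/2$, which proves the last assertion. \qed

\subsection{Proof of Proposition \ref{criterion}}
Integration in $p$ shows that (1) implies (2). By Lemma \ref{extension}, (2) holds if and only if $p\,\Delta V-W\leq\frac\eps2\,p^2\,|\rho|_1$ for all $p$ and all processes. Optimizing in $p$, we see that this is (3). Section \ref{ex4} shows that (3) does not imply (1).

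Assume (3). We regularize the model $G^*$ of Lemma \ref{extension} by averaging over dilations of the pressure. Put
\begin{align*}
c:=\frac1{8-\ln9}\,,\qquad\gamma:=\frac{8-\ln9}{\ln9-8/9}\,,\qquad\nu(d\sigma):=c\,\frac{\gamma-\sigma}{\sigma^2}\,d\sigma\quad\text{on }[\gamma/9,\gamma]\,.
\end{align*}
Then $\int\nu(d\sigma)=\int\sigma\,\nu(d\sigma)=1$. The function
\begin{align*}
G(T,p,\rho):=\int G^*(T,\sigma p,\rho)\,\nu(d\sigma)=k+p\,V_0-\tilde E\,,\qquad\tilde E(p):=\int E(\sigma p)\,\nu(d\sigma)\,,
\end{align*}
is therefore a stable model with the data $(k,V_0)$.

Fix $T$ and $x\in S$. The function $E$ is convex in $p$, with $0\leq E\leq\eps p^2/2$. Hence $E(p)=\int_{t>0}(p-t)_+\,E''(dt)$ for $p>0$, with a nonnegative measure $E''$, and
\begin{align*}
\tilde E'(p)=\int_{t>0}\int_{\sigma>t/p}\sigma\,\nu(d\sigma)\,E''(dt)\,.
\end{align*}
By Fubini's theorem, $\tilde E'$ is locally absolutely continuous on $]0,+\infty[$, and almost everywhere
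\begin{align*}
0\leq\tilde E''(p)=\frac c{p^2}\int_{[\gamma p/9,\,\gamma p]}(\gamma p-t)\,E''(dt)\leq\frac{c\,E(\gamma p)}{p^2}\leq\frac{c\,\gamma^2}2\,\eps\,.
\end{align*}
The same argument applies for $p<0$, and $\tilde E'(0\pm)=0$. Since $c\,\gamma^2/2<1.696$, the compressibility of $G$ is at most $1.7\,\eps$. \qed

\subsection{Proof of Proposition \ref{chem}}
We omit $T$ and put $w:=V_0/\sqrt\eps$. For $\rho\in U'$ and $0<|q|\leq1$, let
\begin{align*}
\xi(q,\rho):=\frac{\mu-\nabla k(\rho)}q\qquad\text{with }\mu\in\partial_\rho G(q/\sqrt\eps,\rho)\,.
\end{align*}
The following estimates hold for every choice of $\mu$. For $r\in U$, concavity in $p$, convexity in $\rho$ and the assumed lower bound give
\begin{align*}
k(r)+q\,w(r)\geq G(q/\sqrt\eps,r)\geq k(\rho)+q\,w(\rho)-C\,q^2+\mu\cdot(r-\rho)\,.
\end{align*}
Since $\nabla k$ is Lipschitz, it follows that
\begin{align}\label{onesided}
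q\,\big[w(r)-w(\rho)-\xi(q,\rho)\cdot(r-\rho)\big]\geq-C\,\big(q^2+|r-\rho|^2\big)\,.
\end{align}

Let $q_1>0>q_2$ with $\frac12\leq|q_1/q_2|\leq2$. We divide the two inequalities \eqref{onesided} by $|q_1|$ and $|q_2|$, respectively, and add them:
\begin{align*}
\big(\xi(q_1,\rho)-\xi(q_2,\rho)\big)\cdot(r-\rho)\leq C\,\big(q_1+|r-\rho|^2/q_1\big)\,.
\end{align*}
Let $r$ run over the sphere around $\rho$ of radius $\frac12\,q_1\operatorname{dist}(U',\partial U)$. We obtain $|\xi(q_1,\rho)-\xi(q_2,\rho)|\leq C$. Now pass along $q,-2q,4q,\ldots$ until the modulus reaches $[\frac12,1]$, and then to $1$ in at most two further steps. This gives
\begin{align}\label{dyadic}
|\xi(q,\rho)-\xi(1,\rho)|\leq C\,\ln(2/|q|)\,.
\end{align}

By \eqref{onesided} with $q=\pm1$ and \eqref{dyadic} with $q=-1$, the affine function $r\mapsto w(\rho)+\xi(1,\rho)\cdot(r-\rho)$ differs from $w$ by at most $C$ on $U$. Two such affine functions then have gradients that differ by at most $C$. Fix $\rho^0\in U'$ and set $\bv:=\sqrt\eps\,\xi(1,\rho^0)$. For $q=\sqrt\eps\,p$ we conclude that
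\begin{align*}
|\mu-\nabla k(\rho)-p\,\bv|=|q|\,|\xi(q,\rho)-\xi(1,\rho^0)|\leq C\,|q|\,\ln(2/|q|)\,,
\end{align*}
as claimed. \qed

\appendix

\section{Approximation by regular models}

The mollification in $\rho$ below adapts the standard smoothing of support functions, see \cite[Section 3.4]{Sch}.

\begin{lemma}\label{density}
For every stable model $G$ there are regular models $G^m\to G$.
\end{lemma}

\begin{proof}
{\bf Finite approximation.} Let $J_m$ be increasing compact intervals whose interiors exhaust $J$. For $(T,p,\rho)\in\R^2\times\RN$ we put
\begin{align*}
F^m(T,p,\rho):=\sup_{T'\in J_m,\;|p'|\leq m}\big\{G(T',p',\rho)-m\,|\rho|_1\,d\big\}\,,\qquad d:=|T'-T|+(p'-p)_+\,.
\end{align*}
This function is finite. It satisfies (S1) as a supremum of such functions, and it satisfies (S2) because the expression in braces is jointly concave in $(T,p,T',p')$. It is nondecreasing and $m|\rho|_1$-Lipschitz in $p$.

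For $(T,p,\rho)$ in a compact subset of $\mathcal D\times\RN$, the supergradients of $G$ in $(T,p)$ are bounded and $V\geq0$. Hence $G(T',p',\rho)\leq G(T,p,\rho)+C\,d$, and $F^m=G$ on this set for large $m$.

If $p<\pinf(T)$, the continuity of $\pinf$ provides $d_0>0$ such that $G(T',p',\rho)=-\infty$ whenever $d\leq d_0$. A supergradient at $(T,0)$ shows that $G(T',p',\rho)\leq C+C\,d$. For large $m$ we obtain $F^m(T,p,\rho)\leq C-(m\,|\rho|_1-C)\,d_0\to-\infty$. Thus $F^m(T,p,\rho)\to G(T,p,\rho)$ for $p\neq\pinf(T)$.

\head{Smoothing.} Fix $m$, a number $\eta>0$, and a smooth probability density $\chi$ supported in $[1,2]^{N+2}$. Let
\begin{align*}
H(T,p,\rho):=\int F^m\big(T+\eta\,t,\;p+\eta\,s,\;\rho+\eta\,|\rho|_1\,z\big)\,\chi(t,s,z)\,dt\,ds\,dz\,.
\end{align*}
The map $\rho\mapsto\rho+\eta\,|\rho|_1\,z$ is linear on $\RNc$ and sends $\RNc\setminus\{0\}$ into $\RN$. So $H$ satisfies (S1) and (S2), and $0\leq\partial_pH\leq C\,|\rho|_1$. A change of variables moves the dependence on $(T,p,\rho)$ into $\chi$ and shows that $H$ is smooth on $\R^2\times(\RNc\setminus\{0\})$.

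With $\phi(p):=\eta^{-1}\ln(1+\eta\,p)$, we define for $p>-1/\eta$
\begin{align*}
G^{m,\eta}(T,p,\rho):=H(T,\phi(p),\rho)+\eta\,\Big[\big(\phi(p)-T\ln T\big)\,|\rho|_1+\sum_i\rho_i\,\ln\frac{\rho_i}{|\rho|_1}\Big]\,,
\end{align*}
and $G^{m,\eta}:=-\infty$ otherwise. The first term is concave in $(T,p)$, because $H$ is concave and nondecreasing in $p$, and $\phi$ is concave. The bracket has a negative definite Hessian in $(T,p)$. The volume $\phi'(p)\,(\partial_pH+\eta\,|\rho|_1)$ is continuous up to $\partial\RN$ and lies between two positive multiples of $\phi'(p)\,|\rho|_1$. Hence $G^{m,\eta}$ is stable and satisfies (R1) and (R2). The last sum gives (R3), since $H$ is convex in $\rho$ and smooth up to the boundary of $S$.

As $\eta\to0$, we have $G^{m,\eta}\to F^m$ locally uniformly on $J\times\R\times\RN$. Choose $\eta_m$ such that $|G^{m,\eta_m}-F^m|\leq1/m$ on the $m^{\rm th}$ set of a compact exhaustion of this domain. Then $G^{m,\eta_m}\to G$.
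\end{proof}

\end{document}
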